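\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\xra}[1]{\xrightarrow{\ {#1}\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Universal cocycles and pairings in Hopf-cyclic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Kaygun's theorem that the known extensions
  of the Connes-Moscovici characteristic map are isomorphic. In each
  bidegree they are non-zero multiples of one pairing, because a
  natural product of two universal cyclic cocycles lies in a
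  one-dimensional space.
\end{abstract}

\maketitle

\section{Introduction}

A natural operation on a representable functor is determined by its
value on one element. This is how cohomology operations are classified
in topology, and the same can be done for cyclic cohomology. There is
a cocyclic module $U_p$ which carries a universal cyclic $p$-cocycle.
To compare two natural products of cyclic cocycles it is therefore
enough to compare two classes in $HC^{p+q}(U_p\times U_q)$. We will
see that this space is one-dimensional.

The products we have in mind come from Hopf symmetry. Let $H$ be a
Hopf algebra, $M$ a coefficient module, and $C$ an $H$-module
coalgebra acting equivariantly on an $H$-module algebra $A$. The
characteristic map of Connes and Moscovici~\cite{CM} has been extended
to pairings
\[ HC^p_{\rm Hopf}(C,M)\otimes HC^q_{\rm Hopf}(A,M)\to HC^{p+q}(A) \]
by means of closed graded traces~\cite{Go,KR}, Weil
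algebras~\cite{Cr,NS}, Yoneda extensions~\cite{Ka1} and the
Eilenberg-Zilber theorem~\cite{Ra}. After partial comparisons
in~\cite{NS,Ka1}, Kaygun~\cite{Ka2} stated and proved the theorem that
all seven constructions are isomorphic as natural transformations of
isomorphic double functors. He derives a double functor, introduces a
relative derived category of cyclic modules, compares several derived
categories, and finally shifts dimensions from bidegree $(0,0)$. The
last step presupposes that each pairing extends to arbitrary
(co)cyclic modules and commutes with connecting homomorphisms in both
variables.

In this paper we replace that machinery by the Yoneda lemma.
Naturality alone determines a pairing up to a scalar in each bidegree.
No derived category and no earlier comparison of pairings is needed.
We also check that the published constructions do extend to arbitrary
cocyclic modules. The scalars are really present: the pairings
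of~\cite{KR} and~\cite{Ra} differ by a binomial coefficient.

Several of our tools are old. Resolving the constant module by
representable ones goes back to Connes~\cite{Co1}, and testing natural
formulas on free objects is the idea behind acyclic models~\cite{EM}.
Proposition~\ref{Uniqueness}(ii) is the usual dimension shift, which
also drives~\cite{Ka2}. The observation which shortens the argument is
Proposition~\ref{Uniqueness}(i).

The paper has three more sections. In Section~\ref{Universal} we
construct the universal cocycles and prove uniqueness for natural
pairings. In Section~\ref{Formulas} we show that a formula which works
for ordinary algebras works for all cocyclic modules. In
Section~\ref{Pairings} we apply these results to the seven
constructions.

Throughout, $k$ is a field of characteristic $0$ and $\otimes$ is
taken over $k$. Hopf algebras are ungraded and have invertible
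antipodes. The algebra $A$ is unital and the coalgebra $C$ is
counital. Section numbers in the cited papers refer to the arXiv
versions, where these are listed.

\section{Universal Cocycles}\label{Universal}

\begin{definition}
  A cocyclic module $X$ is a covariant functor $[n]\mapsto X^n$ from
  Connes' category $\Lambda$ to vector spaces. We write $\delta_i$ for
  the cofaces and $\tau$ for the cyclic operator. The cohomology of
  $X$ for $b=\sum(-1)^i\delta_i$ is $HH^*(X)$. The subcomplex
  \[ C^n_\lambda(X)=\{x\in X^n\mid \tau x=(-1)^nx\} \]
  has cocycles $Z^n_\lambda(X)$ and cohomology $HC^n(X)$. The product
  $X\times Y$ is $[n]\mapsto X^n\otimes Y^n$ with the diagonal action.
  Its unit is the constant module $k$.
\end{definition}

\begin{remark}
  We use the following standard facts~\cite[Ch.~1, 2, 6]{Lo}. Every
  morphism $[n]\to[m]$ of $\Lambda$ is uniquely $f\tau^j$ with $f$ in
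  the simplicial category $\Delta$ and $j\in\B{Z}/(n+1)$. The functor
  $C^*_\lambda$ is exact, so short exact sequences have connecting
  maps $\partial$. Connes' long exact sequence shows that $HH^*(X)=0$
  implies $HC^*(X)=0$. The Alexander-Whitney map is an isomorphism
  $HH^*(X)\otimes HH^*(Y)\cong HH^*(X\times Y)$. Finally, the
  $(b,B)$-complex and $\Ext_\Lambda$ also compute $HC^*$, naturally
  and compatibly with $\partial$.
\end{remark}

\begin{definition}
  Let $P_n$ be the cocyclic module generated by one element $v_n$ of
  degree $n$, subject to $\tau v_n=(-1)^nv_n$. Then
  $\Hom(P_n,X)=C^n_\lambda(X)$. Define $P_{n+1}\to P_n$ by
  $v_{n+1}\mapsto bv_n$, and $P_0\to k$ by $v_0\mapsto 1$. Let $U_p$
  be the cokernel of $P_{p+1}\to P_p$, and let $u_p$ be the image of
  $v_p$ in $U_p$. For each $x\in Z^p_\lambda(X)$ there is a unique
  morphism $\hat x\colon U_p\to X$ with $\hat x(u_p)=x$.
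\end{definition}

\begin{lemma}\label{Resolution}
  The sequence $\cdots\to P_1\to P_0\to k\to 0$ is exact. Moreover,
  $HH^*(P_n\times Y)$ and $HC^*(P_n\times Y)$ vanish for every $n$ and
  every $Y$.
\end{lemma}

\begin{proof}
  By unique factorization, the elements $fv_n$ with
  $f\in\Delta([n],[m])$ form a basis of $P_n^m$. For fixed $m$ our
  sequence is thus the augmented chain complex of the standard
  $m$-simplex, which is exact.

  Now fix $n$ and write $f$ for $fv_n$. Let $s(f)$ be the map
  $j\mapsto f(j)-1$ if $f(0)>0$, and let $s(f)=0$ otherwise. Then
  $s\delta_0=id$ and $s\delta_i=\delta_{i-1}s$ for $i\geq1$, so
  $sb+bs=id$. Hence $HH^*(P_n)=0$. This gives $HH^*(P_n\times Y)=0$,
  and therefore $HC^*(P_n\times Y)=0$.
\end{proof}

The lemma gives $U_0=k$, $u_0=1$ and short exact sequences
\begin{equation}\label{Syzygy}
  0\to U_{p+1}\to P_p\to U_p\to 0,
\end{equation}
for which $\partial u_p=u_{p+1}$ by construction. They stay exact after
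multiplication by $Y$, and the middle terms are acyclic. So the
iterated connecting map
\begin{equation}\label{Shift}
  \partial^p\colon HC^q(Y)\to HC^{p+q}(U_p\times Y)
\end{equation}
is an isomorphism, and the same holds for $HH^*$. In particular
$u_p=\partial^p1$ spans the one-dimensional spaces $HC^p(U_p)$ and
$HH^p(U_p)$.

\begin{definition}
  For $x\in Z^p_\lambda(X)$ and $y\in HC^q(Y)$ we put
  \[ x\smile y:=(\hat x\times id)_*\,\partial^py\in HC^{p+q}(X\times Y). \]
  This is bilinear and natural in $X$ and $Y$. It depends only on the
  class of $x$, because $\hat x$ factors through $P_{p-1}$ when $x$ is
  a coboundary.
\end{definition}

\begin{proposition}\label{Uniqueness}\
  \begin{enumerate}[(i)]
  \item Fix $p$ and $q$. Every map $\mu\colon Z^p_\lambda(X)\times
    Z^q_\lambda(Y)\to HC^{p+q}(X\times Y)$ which is natural in $X$ and
    $Y$ is a scalar multiple of $\smile$.
  \item Fix $Y$ and $q$. Let $F\colon HC^*(X)\to HC^{*+q}(X\times Y)$
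    be natural in $X$ and commute with $\partial$ up to signs
    depending only on the degree. Then $F(x)=\pm\,x\smile F(1)$, where
    $1\in HC^0(k)$ and the sign depends only on the degree.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By \eqref{Shift}, the space $HC^{p+q}(U_p\times U_q)$ is spanned by
  $\partial^pu_q=u_p\smile u_q$. Hence $\mu(u_p,u_q)=\gamma\,u_p\smile
  u_q$ for some $\gamma\in k$. Applying $\hat x\times\hat y$ proves
  (i). For (ii), apply $\hat x\times id$ to
  $F(u_p)=F(\partial^p1)=\pm\partial^pF(1)$.
\end{proof}

\section{Formulas and Ordinary Algebras}\label{Formulas}

\begin{definition}
  A \emph{formula} is an expression $\sum_j\gamma_j\,f_jx_j\otimes
  g_jy_j$ with values in $X^n\otimes Y^n$. Here the sum is finite, the
  $\gamma_j$ are constants, $f_j$ and $g_j$ are morphisms of
  $\Lambda$, and the inputs $x_j$ and $y_j$ are cochains of $X$ and
  $Y$. Formulas in $X$ alone are defined in the same way.

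  A functor of $X$ is \emph{elementary} if it has the form $\Hom(Q,X)$
  with $Q$ finitely generated and projective. Equivalently, it is cut
  out of a finite sum of spaces $X^m$ by an idempotent given by
  formulas. Examples are the cyclic cochains, the normalized cochains,
  and $V\otimes_{\B{Z}/(m+1)}X^m$ for a finite dimensional
  representation $V$. An \emph{elementary complex} is a bounded below
  cochain complex of such functors. It is an exact functor of $X$.
\end{definition}

For an algebra $D$, let $D^\natural$ be the cocyclic module
$[n]\mapsto(D^{\otimes n+1})^*$. If $D$ is finite dimensional, this is
also the cocyclic module of the coalgebra $D^*$.

\begin{lemma}\label{Transfer}
  Let $D$ and $D'$ range over finite dimensional algebras.
  \begin{enumerate}[(i)]
  \item Consider inputs in $X$ and in $Y$, each subject to linear
    relations given by formulas. A formula which vanishes on all such
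    inputs when $X=D^\natural$ and $Y=D'^\natural$ vanishes on them
    for all $X$ and $Y$.
  \item An elementary complex which is exact for all $X=D^\natural$ is
    exact for all $X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $I_n$ be the linear dual of the cyclic module
  $k\Lambda(\,\cdot\,,[n])$, so that $\Hom(X,I_n)=(X^n)^*$. Let $D$ be
  the free algebra on $t_0,\ldots,t_n$ modulo the words of length
  greater than $n+1$. Morphisms $[m]\to[n]$ in $\Lambda$ correspond to
  tensors of $m+1$ words, possibly empty, whose concatenation is a
  rotation of $t_0\cdots t_n$. These tensors span a direct summand of
  the cyclic module of $D$. So $I_n$ is a direct summand of
  $D^\natural$.

  It follows that the morphisms $X\times Y\to D^\natural\times
  D^\natural$ of the form $f\times g$ separate the elements of
  $X^n\otimes Y^n$. They preserve formulas and relations, which proves
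  (i).

  For (ii), write the complex as $\Hom(Q_*,X)$. Its exactness for all
  $X=I_n$ says that $Q_*$ is exact. An exact complex of projectives
  which vanishes in low degrees is contractible.
\end{proof}

Part (i) shows that a formula which defines a cocycle or a chain map
for ordinary algebras does so in general. Part (ii), applied to
three-term complexes and to mapping cones, gives the same conclusion
for short exact sequences and quasi-isomorphisms of elementary
complexes.

\section{Pairings in Hopf-Cyclic Cohomology}\label{Pairings}

Assume that $C$ acts equivariantly on $A$, that is
\[ c(aa')=c^{(1)}(a)\,c^{(2)}(a'),\qquad c(1)=\varepsilon(c)1,\qquad
   (hc)(a)=h(c(a)). \]
For a stable anti-Yetter-Drinfeld module $M$, the Hopf-cyclic
cohomologies of $C$ and $A$ are the cyclic cohomologies of
\[ X^n=M\otimes_HC^{\otimes n+1}\quad\text{ and }\quad
   Y^n=(Z_n)^*,\quad\text{ where } Z_n=M\otimes_HA^{\otimes n+1}. \]
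For an arbitrary module/comodule $M$, the modules $X$ and $Z$ are the
quotients of $M\otimes C^{\otimes\bullet+1}$ and $M\otimes
A^{\otimes\bullet+1}$ defined in~\cite[Sect.~2]{Ka1}. In both cases
there is the evaluation morphism $\Psi\colon X\times Y\to A^\natural$
of~\cite{Ka1,Ra},
\[ \Psi\big((m\otimes c_0\otimes\cdots\otimes c_n)\otimes y\big)(a_0,\ldots,a_n)
   = y\big(m\otimes c_0(a_0)\otimes\cdots\otimes c_n(a_n)\big). \]
The three axioms above make $\Psi$ commute with the cofaces, the
codegeneracies and $\tau$, respectively.

\begin{remark}\label{Moves}
  Splitting an entry of $x\in X^m$ by the coproduct is a coface of
  $X$. Multiplying neighbouring arguments of $y\in Y^l$ is a coface of
  $Y$. Counits and units give the codegeneracies, and rotation twisted
  by $M$ is $\tau$. So a cochain on $A$ which is built from $x$, $y$
  and the letters $c(a_0),\ldots,c(a_n)$ by these moves alone is
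  $\Psi$ of a formula, and this formula does not depend on $H$, $M$,
  $C$ or $A$.

  Now take $H=M=k$, $C=D^*$ and $A=D'$, and perform the same moves on
  letters $f_0(c),\ldots,f_n(c)$, with $f_i$ in the convolution
  algebra $\Hom_k(C,A)=D\otimes D'$. The result is the formula itself,
  since $(D\otimes D')^\natural=D^\natural\times D'^\natural$. This is
  the case which Lemma~\ref{Transfer} asks us to check.
\end{remark}

\begin{remark}\label{Torus}
  We need one family of examples. Let
  $\C{O}_n=k[t_1^{\pm1},\ldots,t_n^{\pm1}]$, and let
  $\varphi_n(a_0,\ldots,a_n)$ be the residue of $a_0\,da_1\cdots
  da_n$. This cyclic cocycle takes the value $n!$ on the Hochschild
  cycle
  \[ z_n=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,(t_1\cdots t_n)^{-1}
     \otimes t_{\sigma(1)}\otimes\cdots\otimes t_{\sigma(n)}. \]
  Hence its class is not zero. Connes' cup product~\cite{Co2} is
  defined by tensoring differential graded algebras with closed graded
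  traces. It therefore sends $(\varphi_p,\varphi_q)$ to
  $\pm\varphi_{p+q}$.
\end{remark}

\begin{remark}
  The seven constructions have different ranges. Those of
  \cite{CM,Go,Cr} take $C=H$ and a one-dimensional $M$. Their second
  argument is a trace in~\cite{CM}, a closed graded trace
  in~\cite{Go}, and a higher trace in~\cite{Cr}. We identify each of
  these with its class in $HC^q(Y)$. The pairings of \cite{KR,Ra} and
  the Weil algebra pairing of~\cite{NS} allow any $C$ and any stable
  anti-Yetter-Drinfeld module, and~\cite{Ka1} allows any $M$. From
  these papers we take only the constructions and the fact that they
  are well defined.
\end{remark}

\begin{theorem}\label{Main}
  Let $C$ be an $H$-module coalgebra acting equivariantly on an
  $H$-module algebra $A$. In every bidegree $(p,q)$ in which it is
  defined, each of the pairings of \cite{CM,Go,Cr,KR,Ka1,NS,Ra} has
  the form
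  \[ x\otimes y\mapsto\gamma_{p,q}\,\Psi_*(x\smile y), \]
  where $\gamma_{p,q}$ is a non-zero constant independent of $H$, $M$,
  $C$ and $A$. In particular, any two of them are isomorphic, on their
  common domain, as natural transformations of isomorphic double
  functors.
\end{theorem}

\begin{proof}
  The second assertion follows from the first. Indeed, multiplication
  by the ratio of the two constants is a natural automorphism of
  $HC^p\otimes HC^q$ which carries one pairing to the other. We prove
  the first assertion for each construction in turn.

  \smallskip\emph{Connes-Moscovici.} A trace $y\in Z^0_\lambda(Y)$ is
  a morphism $\hat y\colon k\to Y$. The characteristic map sends
  $1\otimes h^1\otimes\cdots\otimes h^p$ to the cochain
  $y(a_0h^1(a_1)\cdots h^p(a_p))$, so it is $\Psi\circ(id\times\hat
  y)$. Proposition~\ref{Uniqueness}(ii) applies to $F=(id\times\hat
  y)_*$, and $F(1)=y$.

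  \smallskip\emph{Kaygun.} One represents $x$ by a $p$-fold extension
  of $k$ by $X$, applies $\Hom_k(\,\cdot\,,Z)$ in each degree, and
  splices with an extension representing $y$. The result is pulled
  back along a morphism $A^{\otimes\bullet+1}\to\Hom_k(X,Z)$ whose
  transpose restricts to $\Psi$~\cite[Thm.~2.8]{Ka1}. Before this last
  step the construction is natural in $X$, so we may take $x=u_p$.
  Up to sign, this class is the splice of the sequences
  \eqref{Syzygy}. Their terms are finite dimensional in each degree,
  and on such modules the dual of $\Hom_k(\,\cdot\,,Z)$ is
  $(\,\cdot\,)\times Y$. Splicing with a short exact sequence is its
  connecting map up to sign. So we obtain
  $\pm\partial^py=\pm u_p\smile y$.

  \smallskip\emph{Rangipour.} One carries $x\otimes y$ to $X\times Y$
  by the Eilenberg-Zilber theorem for mixed complexes, and then
  applies $\Psi$~\cite[Sect.~2]{Ra}. The first step is natural in $X$
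  and $Y$, so it is a multiple of $\smile$ by
  Proposition~\ref{Uniqueness}(i). In Hochschild cohomology it is the
  Alexander-Whitney map, which does not vanish on $u_p\otimes u_q$.
  Thus the multiple is not zero.

  \smallskip\emph{Khalkhali-Rangipour.} The cocycles $x$ and $y$ give
  a closed graded trace on the convolution algebra
  $\Hom_H(\Omega^cC,\Omega A)$ of the universal calculi. The pairing
  is its character, pulled back to $A$~\cite[Sect.~5]{KR}. Expanding
  the character by the Leibniz rule uses only the moves of
  Remark~\ref{Moves}, so it is $\Psi$ of a formula $\mu(x,y)$. For
  $C=D^*$ and $A=D'$ the convolution algebra is $\Omega D\otimes\Omega
  D'$, and $\mu$ is Connes' cup product up to sign. By
  Lemma~\ref{Transfer}(i), $\mu$ is given by Connes' formula in
  general, and it sends pairs of cyclic cocycles to cyclic cocycles.
  It is a multiple of $\smile$ by Proposition~\ref{Uniqueness}(i), and
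  the multiple is not zero by Remark~\ref{Torus}.

  \smallskip\emph{Gorokhovsky.} Let $\int$ be a closed invariant
  twisted trace of degree $q$ on a differential graded $H$-module
  algebra $\Omega$ with $\Omega^0=A$. Its character $y$ is a
  normalized cyclic cocycle. One forms the cochain
  $\int\omega_0h^1(\omega_1)\cdots h^p(\omega_p)$ on $\Omega$ and
  applies the chain map
  \[ R=\pm\tfrac{1}{q!}\,\big(d(e+E)\big)^q \]
  to obtain a cochain on $A$~\cite[Sect.~2, 3]{Go}. Here $e$ and $E$
  are the Cartan homotopy operators of the grading derivation. They
  raise and lower the cochain degree by one. So the construction has
  degree $q$ on the normalized $(b,B)$-complex, and the periodic class
  of~\cite{Go} is the image of the class in $HC^{p+q}(A)$ which it
  defines.

  The operators $e$ and $E$ multiply neighbours, rotate, insert $1$
  and rescale. By the Leibniz rule, the result is again $\Psi$ of a
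  formula in $x$ and $y$. This formula is a chain map in $x$ by
  Lemma~\ref{Transfer}(i), because $R$ is a chain map for
  $D\otimes\Omega D'$. So Proposition~\ref{Uniqueness}(ii) applies,
  and $F(1)=R\int$. Let $\phi_j$ be the cochain
  $\int\omega_0\,d\omega_1\cdots d\omega_j$, with Koszul signs. Since
  $\int$ is a closed trace, we have $E\phi_j=0$ and
  $de\,\phi_j=\pm\phi_{j+1}$. Therefore $F(1)=\pm y/q!$.

  \smallskip\emph{Crainic and Nikonov-Sharygin.} The first
  construction is a special case of the second. A higher trace starts
  from an extension $0\to I\to L\to A\to0$ with an $H$-linear
  splitting $\rho$. It is an invariant functional $T$, twisted by $M$,
  on $L/(I^{n+1}+[L,L])$ if $q=2n$, and on $I^{n+1}/[I,I^n]$ if
  $q=2n+1$. The Weil complex $W$ consists of cyclic words, with
  coefficients in $M$, in symbols $i_c$ and $w_c$ of degrees $1$ and
  $2$. Its differential is
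  \[ i_c\mapsto w_c-i_{c^{(1)}}i_{c^{(2)}},\qquad
     w_c\mapsto w_{c^{(1)}}i_{c^{(2)}}-i_{c^{(1)}}w_{c^{(2)}}. \]
  Let $W_{2n+1}$ be spanned by the words with more than $n$ symbols
  $w$, and let $W_{2n}=W/W_{2n+1}$. The pairing is a composite
  \[ HC^p(X)\xra{\alpha}H^{p+q+1}(W_q)\xra{\chi_T}HC^{p+q}(A). \]

  The words of length $m+1$ form the space $V^{\otimes
  m+1}\otimes_{\B{Z}/(m+1)}X^m$, where $V$ has basis $i,w$. So $W_q$
  is an elementary complex. The isomorphism $\alpha$ is composed of
  connecting maps, quasi-isomorphisms and their inverses
  (\cite[Sect.~6--8]{Cr}, \cite[Sect.~2.2]{NS}). The intermediate
  complexes consist of words in $W$ or in the cobar construction of
  $C$, modulo operators which only relabel, regroup and rotate
  letters. They are elementary as well. By Lemma~\ref{Transfer},
  $\alpha$ is defined and natural for all $X$. Each of its factors
  commutes with $\partial$ up to sign, and so $\alpha$ does too.

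  The map $\chi_T$ replaces $i_c$ by the cochain $\rho(c(a))$ and
  $w_c$ by its curvature
  $\pm\big(\rho(c(aa'))-\rho(c^{(1)}(a))\rho(c^{(2)}(a'))\big)$. It
  then multiplies, applies $T$ and symmetrizes cyclically. The pairing
  depends only on the class of $T$. We may therefore represent a
  cyclic cocycle $y$ by the higher trace $T_y$ on the tensor algebra
  of $A$ given by the Cuntz-Quillen correspondence (\cite{CQ},
  \cite[Sect.~3]{Cr}). That correspondence regroups and rotates
  letters and applies polynomials in the Karoubi operator. So the
  values of $T_y$ on words in $\rho$ and its curvature are formulas in
  $y$, and $\chi_{T_y}=\Psi\circ\chi_y$ for a formula
  \[ \chi_y\colon W_q(X)\to C^{*-1}_\lambda(X\times Y). \]
  For $C=D^*$ and $A=D'$ this is a chain map. Indeed, the substitution
  is a map of differential graded algebras into the $L$-valued
  cochains on $D\otimes D'$, and $T$ followed by cyclic symmetrization
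  is a closed trace there (\cite{Qu1}, \cite[Sect.~7]{Cr}). By
  Lemma~\ref{Transfer}(i) it is always a chain map. Now
  Proposition~\ref{Uniqueness}(i) gives
  $\chi_y\alpha(x)=\gamma_{p,q}\,x\smile y$.

  It remains to see that $\gamma_{p,q}\neq0$.
  Proposition~\ref{Uniqueness}(ii) gives
  $\chi_y\alpha(u_p)=\pm\partial^p\chi_y\alpha(1)$. By \eqref{Shift}
  we only need one higher trace for which $\chi_T\alpha(1)\neq0$. Take
  $H=M=C=k$, so that $\alpha(1)$ spans $H^{q+1}(W_q)$. Quillen's
  cocycle of $T$ is the image under $\chi_T$ of the Chern-Simons or
  Chern form in this degree, and every cyclic cohomology class of an
  algebra is represented by such a cocycle~\cite{Qu2}. Since
  $HC^q(\C{O}_q)\neq0$, the required trace exists.
\end{proof}

\begin{remark}
  The constants in Theorem~\ref{Main} cannot be omitted. Evaluate the
  product of $\varphi_p$ and $\varphi_q$ on the cycle $z_{p+q}$ of
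  Remark~\ref{Torus}. Connes' product gives $\pm(p+q)!$. The
  Alexander-Whitney product gives $\pm p!\,q!$, because only the
  permutations which preserve the two sets of variables contribute.
  Hence the pairing of~\cite{KR} is $\pm\binom{p+q}{p}$ times that
  of~\cite{Ra}. The two agree up to sign for $p=0$, so by
  Proposition~\ref{Uniqueness}(ii) they cannot both commute with
  connecting maps. An argument by dimension shifting alone must first
  rescale one of them, whereas Proposition~\ref{Uniqueness}(i) applies
  to both as they stand.
\end{remark}

\end{document}
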